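# QUOTIENT CORRELATION: NECESSARY AND SUFFICIENT CONDITIONS FOR THE GAMMA LIMIT

Claude

*Autonomous unpublished manuscript*

The quotient correlation of Zhang (2008) and its tail version are compared with a gamma distribution to test independence and tail independence. This paper gives necessary and sufficient conditions for the gamma limit. For a diverging threshold of order $o(n)$, which may depend on the data in any way, the limit holds exactly when the threshold asymptotically dominates the concomitants of the two sample maxima. Nothing is assumed about the joint distribution, and the margins may be known, estimated with small relative error in the tails, or regenerated from ranks. It follows that tail independence is equivalent to the gamma limit at all sufficiently high thresholds. A criterion is also given for fixed thresholds. Under independence we find the asymptotic law for general consistent estimators of the margins. Contrary to the original claim, empirical margins destroy the gamma limit, but passing to the odds scale restores it. Finally, no test is both valid under every tail independent law and consistent against every tail dependent one.

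**1. Introduction.** Zhang (2008) built a correlation coefficient from the two extreme quotients of a bivariate sample with unit Fréchet margins. He proved that $n$ times the coefficient has a gamma limit when the variables are independent, or when their exceedances over a fixed threshold are independent (his Theorems 3.1 and 5.2). His Theorem 3.2 asserts that the limit survives any consistent estimation of the margins. The resulting *gamma test* is applied to the much larger null hypothesis of tail independence [Sibuya (1960)]; see Wang, Liu and Li (2026) for a recent use.

The theory has since been extended in several directions. Zhang, Qi and Ma (2011) proved asymptotic independence of the quotient and Pearson correlations. They also studied a rank-preserving regeneration of the margins, and a conditional expectation statistic with a nonstandard limit. Wang (2012) found the limits for jointly Fréchet pairs with regularly varying ratios, a class in which tail independence coincides with independence. Zhang, Zhang and Cui (2017) introduced random thresholds and obtained the null limit, in chi-squared form, in two general scenarios. To our knowledge, the exact conditions for the gamma limit have not been determined.

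Our main results, Theorems 3.1 and 4.1, supply these conditions for fixed and for diverging thresholds, with no assumption on the joint distribution. In particular, the gamma limit extends from independence to every tail independent law, and to no other, once the threshold is high enough (Corollary 4.2). For Gaussian dependence the critical threshold is found exactly.

For estimated margins, Theorems 3.2 and 3.3 give the asymptotic law under independence and a criterion for it to be gamma. They show that Theorem 3.2 and Corollary 3.3 of Zhang (2008) are false as stated, as is the gamma limit asserted there for the rank based coefficient. Theorem 3.5 gives a nonrandomized rank statistic that does have a gamma limit.

The strongest statement one could ask for is a rule for choosing the threshold that gives the gamma limit under every tail independent law, together with consistency against every tail dependent law. Theorem 4.3 disproves this, for the gamma test and for all other tests.

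Several ideas come from elsewhere. With known margins, the statistic is asymptotically one minus a sample range, so the necessity part of Theorem 3.1 is an instance of the phenomenon studied by de Haan (1974); we include a direct proof. Concomitants of maxima were related to tail dependence by Ledford and Tawn (1998). We also use the product formula for Ferrers boards [Goldman, Joichi and White (1975)], a switching coupling of the kind used in Stein's method [Barbour, Holst and Janson (1992)], and a diagonal construction in the style of Devroye (1983).

Section 2 defines the statistic. Sections 3 and 4 treat independence and tail independence, respectively. Section 5 contains examples and Section 6 concludes. The proofs are collected in Section 7.

**2. The quotient and the marginal scores.** Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$, whose margins are unit Fréchet. These are the observations after transformation by their true continuous marginal distributions. The variables $U=1/X$ and $V=1/Y$ are standard exponential, with order statistics $U_{(1)}<\dots<U_{(n)}$ and $V_{(1)}<\dots<V_{(n)}$. Let $\pi$ be the permutation such that $U_{(j)}$ is paired with $V_{(\pi(j))}$.

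Throughout, $\zeta$ is gamma$(2,1)$ with upper $\alpha$-quantile $\zeta_\alpha$. The variables $e_1,e_2$ are independent standard exponentials, and $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit Poisson process.

2.1. *Scores.* A marginal transformation replaces the observation of $U$-rank $j$ by $(1/a_j,1/b_{\pi(j)})$. The *scores* $0<a_1\le\dots\le a_n$ and $0<b_1\le\dots\le b_n$ are finite, may be random, and depend on $n$. If a distribution function $\widehat G$ is fitted to raw data $\theta_1,\dots,\theta_n$, the scores are the ordered values of $-\log\widehat G(\theta_i)$. Four choices will recur.

- *Known margins:* $a_j=U_{(j)}$ and $b_j=V_{(j)}$.
- *Empirical scores:* $a_j=b_j=-\log\{1-j/(n+1)\}$.
- *Single regeneration:* $a=b$ is an ordered standard exponential sample independent of the data. This gives coefficient (2.2) of Zhang (2008).
- *Double regeneration:* $a$ and $b$ are two such samples, independent of each other.

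The scores are *consistent* if the empirical distribution functions of $a$ and of $b$ converge pointwise in probability to the standard exponential one. All four choices are consistent. By exchangeability, so is every estimator that is symmetric in the observations and satisfies Zhang's hypothesis $\widehat G(\theta_i)\to G(\theta_i)$, where $G$ is the true margin.

2.2. *The statistic.* For a threshold $u\ge0$, put $t=1/u\in(0,\infty]$, $m=1-e^{-t}$ and $k=nm$. Define

$$A=\min_j\frac{a_j\wedge t}{b_{\pi(j)}\wedge t},\qquad B=\min_j\frac{b_{\pi(j)}\wedge t}{a_j\wedge t},\qquad q=\frac{A+B-2AB}{1-AB},\qquad T_n=kq,\tag{2.1}$$

with $q=1$ if $AB=1$. Since $1/A$ and $1/B$ are the two maximal quotients, $q$ is the quotient correlation when $u=0$ and the tail quotient correlation when $u>0$. The gamma test rejects when $T_n>\zeta_\alpha$.

We have $AB\le1$ and $1-q=(1-A)(1-B)/(1-AB)$, so $q\ge1$ whenever $A\vee B\ge1$. For a fixed sum $A+B<2$, the coefficient decreases in the product $AB$. Hence

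$$\frac{A+B}{1+(A+B)/2}\le q\le A+B\qquad\text{if }A\vee B\le1.\tag{2.2}$$

Consequently, if $\kappa_n\to\infty$ in probability, then for every $s>0$,

$$e^{-s\kappa_nq}-e^{-s\kappa_n(A+B)}\xrightarrow{P}0.\tag{2.3}$$

Changing $u>0$ to $u'$ changes $\log A$ and $\log B$ by at most $|\log(u/u')|$. Results for a fixed positive threshold therefore also hold for random thresholds converging to it in probability.

**3. The gamma limit and the test of independence.**

3.1. *Fixed thresholds.* We first identify the joint distributions for which the limit is gamma.

THEOREM 3.1. *Fix $u\ge0$ and put $Q=(X\vee u)/(Y\vee u)$. With known margins and an arbitrary joint distribution, $T_n\xrightarrow{\mathcal L}\zeta$ if and only if*

$$\lim_{z\to\infty}zP(Q>z)=\lim_{z\to\infty}zP(1/Q>z)=m.\tag{3.1}$$

*For $u>0$, the same equivalence holds for all consistent scores such that $a_j/U_{(j)}\to1$ and $b_j/V_{(j)}\to1$ in probability for each fixed $j$.*

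Under independence and for $z>1$, we have $P(Q>z)=E\{1-e^{-(V\wedge t)/z}\}\sim m/z$. Thus the gamma limits in Zhang's Theorems 3.1 and 5.2 are special cases.

3.2. *Estimated margins.* In this subsection $X$ and $Y$ are independent, and the scores are functions of the two ordered samples and of randomness independent of the data. Then $\pi$ is uniformly distributed and independent of the scores. Define

$$r_j(x)=\#\{l:k(a_j\wedge t)\le x(b_l\wedge t)\},\qquad L_n(x)=1-\prod_{j=1}^n\Big(1-\frac{r_j(x)}{n-j+1}\Big)_+.$$

Define $L_n'$ by interchanging $a$ and $b$. Write $\widehat L_n$ and $\widehat L_n'$ for the Laplace–Stieltjes transforms of these random distribution functions.

THEOREM 3.2. *Let the scores be consistent, and let the thresholds $u_n\ge0$ be nonrandom with $u_n=o(n)$. For every $s>0$,*

$$E(e^{-sT_n}\mid a,b)-\widehat L_n(s)\widehat L_n'(s)\xrightarrow{P}0.$$

*In particular, $T_n\xrightarrow{\mathcal L}\zeta$ if and only if $E\{\widehat L_n(s)\widehat L_n'(s)\}\to(1+s)^{-2}$ for all $s>0$.*

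So consistency alone yields an explicit reference distribution, the convolution $L_n*L_n'$. For a fixed threshold it can be simplified. When $u=0$ the simplification uses the condition

$$\frac1n\sum_j(a_j^2+b_j^2)=O_P(1),\qquad \max_{2\le j\le n}\frac{j}{n(a_j\wedge b_j)}=O_P(1).\tag{3.2}$$

All four choices in Section 2.1 satisfy (3.2). For exponential samples, this follows from the law of large numbers and Rényi's representation, in which $nU_{(j)}\ge\Gamma_j$.

THEOREM 3.3. *Fix $u\ge0$. Let the scores be consistent, and assume (3.2) if $u=0$. Let $W_j,W_j'$ be independent copies of $e_1\wedge t$, independent of the scores, and put*

$$T_n^*=\min_{j\le n}\frac{ka_j}{W_j}+\min_{j\le n}\frac{kb_j}{W_j'}.$$

*Then $Ee^{-sT_n}-Ee^{-sT_n^*}\to0$ for all $s>0$. Moreover:*

(i) *If the finite-dimensional distributions of $(na_j,nb_j)_j$ converge to those of $(a_j^*,b_j^*)_j$, where $a_j^*,b_j^*\to\infty$ almost surely, then*
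$$T_n\xrightarrow{\mathcal L}m\Big(\inf_j a_j^*/W_j+\inf_j b_j^*/W_j'\Big).$$

(ii) *If the vectors $a$ and $b$ are independent and identically distributed, then $T_n\xrightarrow{\mathcal L}\zeta$ if and only if*
$$E\prod_jP(W_j<ka_j/x\mid a)\to e^{-x}\qquad\text{for all }x>0.$$

(iii) *If the scores are nonrandom, then $T_n$ does not converge in law to $\zeta$.*

For $u=0$, the criterion in (ii) reads $E\prod_i\{1-\widehat G(\theta_i)^{n/x}\}\to e^{-x}$. Part (iii) shows that no adjustment of the plotting positions subject to (3.2) can rescue the gamma limit.

COROLLARY 3.4. *Let $u=0$.*

(i) *With empirical scores, $nq\xrightarrow{\mathcal L}\xi+\xi'$, where $\xi,\xi'$ are independent and*
$$P(\xi>x)=P(\xi'>x)=\prod_{j\ge1}(1-e^{-j/x}).$$

(ii) *With single regeneration,*
$$P(nq>z)\to e^{-z}+z\int_0^1(1-w^2)e^{-z(1-w+w^2)}\,dw.$$

*Neither limit is gamma$(2,1)$.*

By (ii), the rank based test of nominal level $0.05$ has asymptotic size about $0.075$. Part (i) is a counterexample to Theorem 3.2 of Zhang (2008), whose proof treats convergence of $\widehat G(\theta_i)$ for each $i$ as if it gave uniformly small relative errors.

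His Corollary 3.3 uses the divisor $n+1/n$, and as printed it produces an infinite score. If the empirical distribution function there is defined with a weak inequality, then $na_j\to j-1$, and Theorem 3.3(i) gives $nq\to0$.

3.3. *The odds scale.* The intended invariance does hold on another scale. Replace the transformation $-1/\log\widehat G$ by $\widehat G/(1-\widehat G)$, so that each score $a_j$ becomes $e^{a_j}-1$. The empirical scores become $o_j=j/(n+1-j)$.

THEOREM 3.5. *Let $X$ and $Y$ be independent and let $u=0$. Suppose that, for every $\varepsilon\in(0,1)$,*

$$\max_j\Big|\log\frac{a_j}{o_j}\Big|=O_P(1),\qquad \max_{j\wedge(n+1-j)>n^\varepsilon}\Big|\log\frac{a_j}{o_j}\Big|\xrightarrow{P}0,\tag{3.3}$$

*and that the same holds for $b$. Then $(n\log n)\,q\xrightarrow{\mathcal L}\zeta$.*

The vector $(e^{U_{(j)}}-1)_j$ has the law of $(\Gamma_j/(\Gamma_{n+1}-\Gamma_j))_j$, so it satisfies (3.3) by the strong law. On the odds scale, all four choices in Section 2.1 therefore give the same gamma limit. The choice $a=b=o$ needs neither knowledge of the margins nor simulation.

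**4. The gamma limit and the test of tail independence.** The tail dependence index is $\lambda=\lim_{z\to\infty}P(Y>z\mid X>z)$. Tail independence means that this limit exists and is zero.

4.1. *Diverging thresholds.* Call a random threshold $\hat u_n$ *admissible* if $\hat u_n\to\infty$ and $\hat u_n/n\to0$ in probability. Its dependence on the data and the scores is unrestricted. Call the scores *calibrated* if one of the following holds.

- (P) For every nonrandom sequence of indices $j_n=o(n)$, both $a_{j_n}/U_{(j_n)}$ and $b_{j_n}/V_{(j_n)}$ tend to 1 in probability.
- (R) The scores come from double regeneration.

Condition (P) covers known margins and estimators with vanishing relative error in the observed upper tails. Choice (R) is always available. Let

$$C_n=\max\{1/b_{\pi(1)},\,1/a_{\pi^{-1}(1)}\}.$$

This is the larger of two transformed values: the $Y$ paired with the largest $X$, and the $X$ paired with the largest $Y$.

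THEOREM 4.1. *Let the joint distribution be arbitrary, the scores calibrated and the threshold admissible. Then $T_n\xrightarrow{\mathcal L}\zeta$ if and only if*

$$P(C_n>c\,\hat u_n)\to0\qquad\text{for every }c>1.\tag{4.1}$$

*In that case $T_n=na_1+nb_1+o_P(1)$. If $\hat u_n/u_n\to1$ in probability for a nonrandom sequence $u_n$, then (4.1) is equivalent to*

$$P(Y>cu_n\mid X>\varepsilon n)+P(X>cu_n\mid Y>\varepsilon n)\to0\qquad\text{for all }c>1,\ \varepsilon>0.\tag{4.2}$$

The last statement covers thresholds placed at intermediate order statistics. The expansion of $T_n$ shows that under (R) the limiting randomness comes entirely from the simulated scores. The data decide only whether (4.1) holds.

COROLLARY 4.2. *For calibrated scores, the following are equivalent.*

(a) *$X$ and $Y$ are tail independent.*

(b) *$T_n\xrightarrow{\mathcal L}\zeta$ for some admissible threshold.*

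(c) *There is a nonrandom admissible sequence $u_n^*$ such that $T_n\xrightarrow{\mathcal L}\zeta$ for every admissible $\hat u_n\ge u_n^*$.*

(d) *The threshold $\hat u_n=\sqrt n\vee C_n$ is admissible and gives $T_n\xrightarrow{\mathcal L}\zeta$.*

4.2. *Validity over the whole null hypothesis.* The rule in (d) gives the gamma limit under every tail independent law. However, at that threshold $T_n\le na_1+nb_1$ under every law, so the test is not consistent. The next theorem shows that no better rule can achieve both aims.

THEOREM 4.3. *Suppose the margins are known.*

(i) *Let $\phi_n$ be any tests, possibly randomized. Suppose that, along a fixed infinite set of sample sizes, $E\phi_n\to1$ under every law for which $\lambda>0$ and $|\log(X/Y)|$ is bounded. Then $\limsup_nE\phi_n=1$ under some tail independent law.*

(ii) *Let $u_n\ge0$ be nonrandom thresholds and let $0<\alpha<1$. Then*
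$$\limsup_nP(T_n>\zeta_\alpha)\le\alpha$$
*under every tail independent law if and only if $\liminf_n u_n/n>0$. Otherwise the upper limit equals 1 under some tail independent law.*

Thus the gamma test is valid over the whole null hypothesis exactly when the expected number $k$ of exceedances stays bounded. Such a test still has power. If $\delta\le X/Y\le1/\delta$, then $q\ge\delta$ by (2.2), so the test rejects whenever $k\delta>\zeta_\alpha$.

4.3. *Fixed thresholds under tail independence.* The following result extends the fixed-threshold criterion to regenerated scores, under a boundary condition on the joint law.

PROPOSITION 4.4. *Fix $u>0$ and let $\lambda=0$. Suppose that, as $z\to\infty$, the law of $V\wedge t$ given $X>z$ and the law of $U\wedge t$ given $Y>z$ converge weakly, to limits with means $m_1$ and $m_2$. With known margins or double regeneration,*

$$T_n\xrightarrow{\mathcal L}m(e_1/m_1+e_2/m_2)\qquad\text{in }[0,\infty].$$

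*The limit is $\zeta$ if and only if $m_1=m_2=m$.*

**5. Examples.**

EXAMPLE 5.1 (Gaussian dependence). Let $X$ and $Y$ be the unit Fréchet transforms of standard normal variables $Z_1,Z_2$ with correlation $\rho\in(0,1)$. They are tail independent. The Fréchet level $x$ corresponds to the normal level $\sqrt{2\log x}+o(1)$, and given $X>\varepsilon n$ we have $Z_1=\sqrt{2\log n}+o_P(1)$. Each probability in (4.2) therefore equals

$$1-\Phi\Big(\frac{\sqrt{2\log u_n}-\rho\sqrt{2\log n}}{\sqrt{1-\rho^2}}\Big)+o(1).$$

For calibrated scores and nonrandom admissible thresholds, the gamma limit holds if and only if

$$\sqrt{\log u_n}-\rho\sqrt{\log n}\to\infty.$$

In particular, $u_n=n^\beta$ with $0<\beta<1$ works exactly when $\beta>\rho^2$. For fixed $u>0$, Proposition 4.4 applies with $m_1=m_2=0$. A test at a fixed percentile thus rejects this true null hypothesis with probability tending to one.

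EXAMPLE 5.2. Suppose $P(X>z,Y>z)=O(z^{-1/\eta})$ for some $\eta\in(0,1)$, as in the model of Ledford and Tawn (1996). Then (4.2) holds whenever $u_n/n^\eta\to\infty$ and $u_n=o(n)$.

EXAMPLE 5.3. Condition (3.1) is compatible with strong dependence. Let $\mu$ have density $e^{-x}/2$ on $(0,0.1)$, and let $\nu$ be uniform on $[1,3]$. Give $(U,V)$ the measure $\mu\otimes\nu+\nu\otimes\mu$, completed to standard exponential margins by mass on the diagonal. Then $P(X=Y)=e^{-0.1}>0.9$ and $\lambda=1/2$. Yet $P(X/Y>z)=P(Y/X>z)\sim1/z$, so $nq\xrightarrow{\mathcal L}\zeta$ for $u=0$ and known margins.

EXAMPLE 5.4 (Time series). Under (R), the proof of the equivalence with (4.1) uses nothing about the data except the absence of ties. Let $\{X_i\}$ and $\{Y_i\}$ be independent stationary ergodic sequences with unit Fréchet margins and no ties. The time of the largest $X_i$ is independent of $\{Y_i\}$, so $V_{(\pi(1))}$ is standard exponential. By the ergodic theorem $\pi(1)/n$ is asymptotically uniform, and by symmetry so is $\pi^{-1}(1)/n$. Hence $C_n=O_P(1)$, and the gamma limit holds at every admissible threshold. No mixing or anti-clustering condition is needed, unlike in the fixed-threshold Theorem 5.3 of Zhang (2008).

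**6. Concluding remarks.** At a diverging threshold, the gamma approximation is governed by the concomitants of the two maxima. Tail independence guarantees that sufficiently high thresholds work, but it does not determine how high they must be. At a fixed threshold, the approximation concerns the tails of the two quotients, and it is sensitive to the treatment of the margins.

One case is not settled here in full generality: a fixed threshold, dependent data and transformed margins. For that case we have the second part of Theorem 3.1 and Proposition 4.4. Both require $u>0$ and an additional condition.

**7. Technical arguments.** We use the identity

$$Ee^{-s(\xi+\xi')}=s^2\int_0^\infty\!\!\int_0^\infty e^{-s(x+y)}P(\xi\le x,\xi'\le y)\,dx\,dy,\tag{7.1}$$

valid for $[0,\infty]$-valued variables.

PROOF OF THEOREM 3.1. Assume first that the margins are known. Put $H_1(y)=P(m/Q\le y)$ and $H_2(y)=P(mQ\le y)$. For $x,y<k$,

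$$P(kA>x,kB>y)=\{1-H_1(x/n)-H_2(y/n)\}^n.$$

This differs from $\exp\{-nH_1(x/n)-nH_2(y/n)\}$ by at most $1/n$. Let $g_i$ be the quantile function of $H_i$, with $g_i(p)=\infty$ for $p>1$. By (7.1) and (2.3), $T_n\xrightarrow{\mathcal L}\zeta$ if and only if

$$ng_1(e_1/n)+ng_2(e_2/n)\xrightarrow{\mathcal L}\zeta.\tag{7.2}$$

Condition (3.1) says that $H_i(y)\sim y$ as $y\downarrow0$, or equivalently that $g_i(p)\sim p$, for $i=1,2$. It therefore implies (7.2).

Conversely, assume (7.2). By Helly's theorem, every subsequence has a further subsequence along which $ng_i(x/n)\to\gamma_i(x)$ pointwise, where $\gamma_i$ is nondecreasing with values in $[0,\infty]$. Applying (7.2) at the sample sizes $rn$ gives

$$r\gamma_1(e_1/r)+r\gamma_2(e_2/r)\overset{\mathcal L}=\zeta,\qquad r=1,2,\dots.$$

Taking expectations, we get $\int_0^\infty(\gamma_1+\gamma_2)(x)e^{-rx}dx=2/r^2$ for all these $r$. Uniqueness in the Hausdorff moment problem, in the variable $e^{-x}$, yields $\gamma_1(x)+\gamma_2(x)=2x$ almost everywhere.

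Write $\gamma_1(x)=x+h(x)$ and $\gamma_2(x)=x-h(x)$, so that $|h(x)|\le x$ almost everywhere. Taking variances for $r=1$ gives $2=2+2\operatorname{Var}h(e_1)$. Thus $h$ is almost everywhere constant, and the bound forces the constant to be zero. By monotonicity, $\gamma_i(x)=x$ for all $x>0$. Hence $ng_i(1/n)\to1$ along the full sequence, and monotonicity gives $g_i(p)\sim p$.

Now let $u>0$, and take consistent scores with $1/(na_1)=O_P(1)$. Convergence of the empirical quantiles gives $\max_l|b_l\wedge t-V_{(l)}\wedge t|\to0$, and $a_J\to0$ for each fixed $J$, both in probability. Separating the indices $j\le J$ from the others in (2.1), we obtain

$$\Big|\frac1{nA}-\max_{j\le J}\frac{V_{(\pi(j))}\wedge t}{na_j}\Big|\le\frac t{na_J}+o_P(1).\tag{7.3}$$

Apply (7.3) both to the scores in the theorem and to the known margins. Let $n\to\infty$ and then $J\to\infty$. The two versions of $1/(nA)$ differ by $o_P(1)$, and the same holds for $1/(nB)$. The function $\exp\{-s(1/x+1/y)\}$ extends continuously to $[0,\infty]^2$. By (2.3), the two versions of $T_n$ have the same limit laws. □

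For the next lemma, identify a permutation $\pi$ with its set of cells $(j,\pi(j))$. Here $j$ is the row and $\pi(j)$ is the column.

LEMMA 7.1. *Let $\pi$ be uniform, and let $D=\{(j,l):l>n-r_j\}$, where $n\ge r_1\ge\dots\ge r_n\ge0$ are integers.*

(i) *We have $P(\pi\cap D=\varnothing)=\prod_j\{1-r_j/(n-j+1)\}_+$.*

(ii) *For $1\le d<n$, call the union of the last $d$ rows and the first $d$ columns the border. If $D'$ is contained in the border, then*

$$|P(\pi\text{ meets }D\text{ and }D')-P(\pi\text{ meets }D)P(\pi\text{ meets }D')|\le3d/n.$$

PROOF. For (i), reveal $\pi(1),\pi(2),\dots$ in order. If the first $j-1$ cells avoid $D$, then all $r_j$ columns forbidden in row $j$ are among the $n-j+1$ unused columns. This gives the product.

For (ii), let $\pi'$ be an independent copy of $\pi$, and let $M$ be its set of border cells. Given $M$, the permutation $\pi'$ is uniform among those containing $M$, because $M$ uses every border row and every border column.

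Insert the cells of $M$ into $\pi$ one at a time. To insert $(j,l)$, exchange the columns assigned to row $j$ and to the row currently occupying column $l$. After $i$ insertions, each permutation containing the first $i+1$ cells has exactly $n-i$ preimages among those containing the first $i$ cells. Each step therefore preserves conditional uniformity. The final permutation $\sigma$ is uniform, and its set of border cells is $M$, which is independent of $\pi$. A cell of $\pi$ is retained in $\sigma$ if $M$ uses neither its row nor its column.

The probability that $\pi$ meets $D$ only in the border is at most $d/n$. This is trivial if $D$ has no border cell. If $D$ has a cell in the first $d$ columns, it contains $(1,l)$ for all $l>d$, and $P(\pi(1)>d)=1-d/n$. If $D$ has a cell in the last $d$ rows, it contains $(j,n)$ for all $j\le n-d$, and the same argument applies to $\pi^{-1}(n)$.

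A given row or column outside the border is used by $M$ with probability $d/n$. It follows that

$$P(\pi\text{ meets }D,\ \sigma\text{ does not})\le3d/n.$$

Since $\pi$ and $\sigma$ have the same law, the bound also holds with their roles reversed. Thus $P(\sigma\text{ meets }D\text{ and }D')$ is within $3d/n$ of $P(\pi\text{ meets }D,\ \sigma\text{ meets }D')$. The last probability factors by independence. □

PROOF OF THEOREM 3.2. Condition on the scores. By Lemma 7.1(i), $kA$ and $kB$ have distribution functions $L_n$ and $L_n'$. Fix $x,y>0$ and $\delta\in(0,1/2)$, and put $d=\lceil\delta n\rceil$. The event $\{kB\le y\}$ says that $\pi$ meets

$$D'=\{(j,l):k(b_l\wedge t)\le y(a_j\wedge t)\}.$$

Outside the border, $(b_l\wedge t)/(a_j\wedge t)\ge\min(1,b_{d+1}/a_{n-d})$. By consistency, this bound converges in probability to a positive constant. Since $k\to\infty$, the set $D'$ lies in the border with probability tending to one. Apply Lemma 7.1(ii) and let $\delta\downarrow0$ to obtain

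$$P(kA\le x,kB\le y\mid a,b)-L_n(x)L_n'(y)\xrightarrow{P}0.$$

The theorem follows from (7.1), (2.3) and bounded convergence. □

PROOF OF THEOREM 3.3. Fix $x>0$, take $k>x$, and put $p_j=P(W_j\ge ka_j/x\mid a)$. Consistency and Pólya's theorem give

$$\max_j|r_j(x)/n-p_j|\xrightarrow{P}0.$$

We claim that $1-L_n(x)-\prod_j(1-p_j)\to0$ in probability. For each fixed $J$, the products of the first $J$ factors differ by $o_P(1)$. It remains to control the other factors.

Let $u>0$. If $p_J=0$, then $p_j=r_j(x)=0$ for all $j\ge J$. Otherwise $p_j\ge e^{-t}$ for all $j\le J$, and both full products are at most $m^J+o_P(1)$.

Let $u=0$. By (3.2) and Markov's inequality, there is a constant $K$ such that, with probability as close to one as desired,

$$r_j(x)/n\le K/j^2,\qquad p_j\le K/j^2\qquad(j\ge2).$$

On this event $r_j(x)=0$ for $j>\sqrt{Kn}$. For large $n$, both $\sum_{j>J}p_j$ and $\sum_{j>J}r_j(x)/(n-j+1)$ are then at most $2K/J$.

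Letting $J\to\infty$ proves the claim in both cases. The product $\prod_j(1-p_j)$ is the conditional survival function of $\min_jka_j/W_j$. The same argument applies to $L_n'$, so Theorem 3.2 gives the first assertion.

For (i), truncate both minima at $j\le J$ and use the continuous mapping theorem. For $u>0$, the probability that an omitted term $ka_j/W_j$ is at most $x$ is bounded by $P(ka_J\le xt)$. For $u=0$, it is controlled by the bound on $\sum_{j>J}p_j$. In both cases it vanishes as $n\to\infty$ and then $J\to\infty$.

For (ii), $T_n^*$ is a sum of two independent, identically distributed variables. Taking square roots of Laplace transforms shows that it converges to $\zeta$ exactly when each summand converges to $e_1$.

For (iii), pass to a subsequence along which $na_1$ and $nb_1$ converge in $[0,\infty]$. If both limits are zero, then $T_n^*\to0$. Otherwise, by symmetry, assume that $na_1$ is bounded away from zero. For $u>0$, so is $T_n^*\ge ka_1/t$. For $u=0$, condition (3.2) gives $na_j\ge cj$ for all $j$ and some $c>0$, whence

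$$P(T_n^*\le x)\le\sum_{j\ge1}e^{-cj/x}=o(x^2)\qquad(x\downarrow0).$$

Each case is incompatible with $P(\zeta\le x)\sim x^2/2$. □

PROOF OF COROLLARY 3.4. For empirical scores, apply parts (i) and (iii) of Theorem 3.3 with $a_j^*=b_j^*=j$.

For single regeneration, $a_j^*=b_j^*=\Gamma_j$. Put $\xi=\inf_j\Gamma_j/W_j$ and $\xi'=\inf_j\Gamma_j/W_j'$. The void probability of the marked Poisson process gives

$$S(x,y):=P(\xi>x,\xi'>y)=\exp\{-E(xW_1\vee yW_1')\}=\exp\Big(-x-y+\frac{xy}{x+y}\Big).$$

Now $P(\xi+\xi'>z)=e^{-z}-\int_0^z(\partial_1S)(x,z-x)\,dx$. Substituting $x=z(1-w)$ gives the stated formula. It implies $P(\xi+\xi'\le z)\sim z/3$ as $z\downarrow0$, so the limit is not gamma$(2,1)$. □

PROOF OF THEOREM 3.5. Put $\kappa=n\log n$, and let $A^o,B^o$ be the minima for $a=b=o$. For $x>0$, set $N=x(n+1)/\log n$. The set $D_x=\{(j,l):\kappa o_j\le xo_l\}$ has the form in Lemma 7.1, with

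$$r_j=\Big\lfloor\frac{n+1}{1+\kappa o_j/x}\Big\rfloor\le\frac Nj.$$

Thus $r_j=0$ for $j>N$, and $r_j=(1+o(1))N/j+O(1)$ uniformly for $j\le N$. Therefore

$$\sum_j\frac{r_j}{n-j+1}=(1+o(1))\frac{N\log N}n+O(N/n)\to x,$$

while the largest summand tends to zero. Lemma 7.1(i) gives $\kappa A^o\xrightarrow{\mathcal L}e_1$, and likewise for $B^o$. The transpose of $D_y$ lies in the first $o(n)$ columns, so Lemma 7.1(ii) gives asymptotic independence.

Now take scores satisfying (3.3). By its first condition and the tightness of $\kappa A^o$, we can choose $x$ so that both $A$ and $A^o$ are attained in $D_x$, with probability as close to one as desired.

Every cell of $D_x$ satisfies $j(n+1-l)\le N$. Hence at most $2N(1+\varepsilon\log n)$ of these cells have $j\wedge(n+1-l)\le n^\varepsilon$. The probability that $\pi$ contains one of them is at most $2x\varepsilon+o(1)$. On all other cells of $D_x$, the second condition in (3.3) shows that $(a_j/b_l)/(o_j/o_l)\to1$ uniformly in probability.

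Letting $\varepsilon\downarrow0$ proves that $A/A^o\to1$ in probability. The same holds for $B/B^o$, and (2.3) completes the proof. □

LEMMA 7.2. *For calibrated scores, $\lambda=0$ if and only if $C_n/n\to0$ in probability. In that case $(na_1,nb_1)\xrightarrow{\mathcal L}(e_1,e_2)$.*

PROOF. We have $P(V_{(\pi(1))}\le v)=nE\{e^{-(n-1)U}\mathbf 1(V\le v)\}$ and $P(U_{(1)}>x/n)=e^{-x}$. Hence, for all $x,v>0$,

$$e^{-x}\,nP(U\le x/n,V\le v)\le P(V_{(\pi(1))}\le v)\le nP(U\le x/n,V\le v)+e^{-x}.\tag{7.4}$$

Tail independence is equivalent to $nP(U\le x/n,V\le y/n)\to0$ for all $x,y>0$. By (7.4), this is equivalent to $nV_{(\pi(1))}\to\infty$ in probability.

For each fixed $j$, both $nV_{(j)}$ and $nb_j$ converge in law to $\Gamma_j$. So each of the statements $nV_{(\pi(1))}\to\infty$ and $nb_{\pi(1)}\to\infty$ is equivalent to $\pi(1)\to\infty$, all in probability. Symmetry proves the first assertion.

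The second assertion is immediate under (R). Under (P), it follows from

$$P(nU_{(1)}>x,nV_{(1)}>y)=\{1-(x+y)/n+o(1/n)\}^n.\qquad\square$$

PROOF OF THEOREM 4.1. Here $t=1/\hat u_n$, so $k/(nt)\to1$ and $nt\to\infty$ in probability. By (2.3), we may replace $T_n$ by $Z_n=nt(A+B)$.

Put $w=(b_{\pi(1)}\wedge t)/t\in(0,1]$. With probability tending to one we have $a_2<t$, and then

$$na_1\le\min(na_1/w,\ na_2)\le ntA\le na_1/w.$$

Calibration gives $(na_1,na_2)\xrightarrow{\mathcal L}(\Gamma_1,\Gamma_2)$, where $0<\Gamma_1<\Gamma_2$ almost surely. Therefore $ntA-na_1\to0$ in probability if and only if $w\to1$ in probability. The same reasoning applies to $B$. Hence

$$\Delta_n=Z_n-na_1-nb_1$$

is nonnegative with probability tending to one, and $\Delta_n\to0$ in probability if and only if (4.1) holds.

Suppose (4.1) holds. Then $C_n/n\to0$ in probability. Lemma 7.2 gives $Z_n=na_1+nb_1+o_P(1)\xrightarrow{\mathcal L}\zeta$, and (2.2) gives the same expansion for $T_n$.

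Conversely, suppose $Z_n\xrightarrow{\mathcal L}\zeta$. The vector $(Z_n,na_1,nb_1)$ is tight. Any subsequential limit $(Z,\xi,\xi')$ satisfies

$$Z\ge\xi+\xi',\qquad EZ=2=E\xi+E\xi'.$$

Thus $Z=\xi+\xi'$ almost surely. It follows that $\Delta_n\to0$ in probability, which is (4.1).

Finally, let $\hat u_n/u_n\to1$ and put $\kappa_n=n/u_n$. For every $c>0$, both $\hat u_nb_{\lceil c\kappa_n\rceil}$ and $u_nV_{(\lceil c\kappa_n\rceil)}$ tend to $c$ in probability. By monotonicity, the following three statements, each required for all $c<1$, are equivalent:

$$P(\hat u_nb_{\pi(1)}\le c)\to0,\qquad P(\pi(1)\le c\kappa_n)\to0,\qquad P(u_nV_{(\pi(1))}\le c)\to0.$$

By (7.4), the last is equivalent to $nP(U\le x/n,V\le c/u_n)\to0$ for all $x>0$ and $c<1$. Together with the symmetric statement, this is (4.2). □

PROOF OF COROLLARY 4.2. Under (a), Lemma 7.2 gives $C_n=o_P(n)$. The threshold in (d) is then admissible and satisfies (4.1). There is also a nonrandom admissible $u_n^*$ with $P(C_n>u_n^*)\to0$, which gives (c). Each of (c) and (d) implies (b). Finally, (b) and Theorem 4.1 imply $C_n=o_P(n)$, and hence (a). □

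PROOF OF THEOREM 4.3. (i) For a continuous increasing bijection $\psi$ of $\mathbb R$, define a law $P_\psi$ as follows. Draw $\omega$ uniformly from $[0,1)$. Partition $(0,\infty)$ into blocks on which $\lfloor\psi(\log x)+\omega\rfloor$ is constant. Draw a unit Fréchet variable $X$, and then draw $Y$ from the unit Fréchet law conditioned on the block of $X$. Both margins are unit Fréchet.

Write $\bar F(x)=1-e^{-1/x}$. If $[l,r)$ is the block containing $x$, then

$$\bar F(r)\le P(X>x,Y>x\mid\omega)=\bar F(r)+\frac{\{\bar F(x)-\bar F(r)\}^2}{\bar F(l)-\bar F(r)}\le\bar F(r)+\frac{\bar F(x)^2}{\bar F(l)}.\tag{7.5}$$

Start with $\psi_1(z)=z$, $z_0=0$ and $n_0=0$. Suppose that $\psi_j$ has slope at least $1/j$ everywhere and slope exactly $1/j$ beyond $z_{j-1}$. Under $P_{\psi_j}$ we have $|\log(X/Y)|\le j$. For large $x$, $\log(r/l)=j$ and $\log(r/x)$ is uniform on $(0,j]$. By (7.5) and bounded convergence, $\lambda$ exists and is at least $e^{-j}$.

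We can therefore choose $n_j>n_{j-1}$ with $E_{\psi_j}\phi_{n_j}>1-1/j$. Next choose $z_j\ge z_{j-1}+j$ with $n_je^{j-z_j}<1/j$. Let $\psi_{j+1}$ agree with $\psi_j$ up to $z_j$ and have slope $1/(j+1)$ afterward.

The pointwise limit $\psi$ is a continuous increasing bijection whose slope tends to zero at $+\infty$. Observations from $P_\psi$ and $P_{\psi_j}$ can be coupled to agree whenever $\log X\le z_j-j$. The complementary event has probability at most $e^{j-z_j}$. Hence $E_\psi\phi_{n_j}>1-2/j$.

It remains to check that $P_\psi$ is tail independent. Fix $K>0$. We have $l\le xe^{-K}$ and $r\ge xe^K$, except on a set of $\omega$ whose probability is at most

$$\psi(\log x+K)-\psi(\log x-K),$$

which tends to zero as $x\to\infty$. By (7.5), $\limsup_xP(Y>x\mid X>x)\le2e^{-K}$. Now let $K\to\infty$.

(ii) Suppose $\liminf u_n/n>0$ and $\lambda=0$. By Lemma 7.2, $C_n<u_n$ with probability tending to one. On that event $A=(U_{(1)}\wedge t)/t$ and $B=(V_{(1)}\wedge t)/t$. Using (2.2) and $k\le nt$, we get

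$$T_n\le nU_{(1)}+nV_{(1)}\xrightarrow{\mathcal L}\zeta.$$

This proves validity.

If $\liminf u_n/n=0$, then $k\to\infty$ along a subsequence. Under any law with $\delta\le X/Y\le1/\delta$, we have $T_n\ge k\delta\to\infty$ along that subsequence. Part (i) applies. □

PROOF OF PROPOSITION 4.4. Let $\nu_1,\nu_2$ be the two limiting conditional laws. For every $x>0$,

$$nP(nU\le x,\ V\wedge t\in\cdot\,)\to x\nu_1$$

weakly, and similarly for $\nu_2$. Also $nP(nU\le x,nV\le x)\to0$.

Apply the Poisson limit theorem for i.i.d. rows [Resnick (1987), Proposition 3.21] on two disjoint copies of $[0,\infty)\times[0,t]$. The point processes $\{(nU_i,V_i\wedge t)\}$ and $\{(nV_i,U_i\wedge t)\}$ converge jointly to independent Poisson processes with intensities $dx\otimes\nu_1$ and $dx\otimes\nu_2$.

For either choice of scores, $(na_j,V_{(\pi(j))}\wedge t)_{j\le J}$ therefore converges in law to $(\Gamma_j,W_j)_{j\le J}$. Here the $W_j$ are i.i.d. with law $\nu_1$ and independent of the $\Gamma_j$. The corresponding vector for the other margin converges jointly to an independent limit.

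Since $P(\inf_j\Gamma_j/W_j>x)=e^{-m_1x}$, relation (7.3) gives $(nA,nB)\xrightarrow{\mathcal L}(e_1/m_1,e_2/m_2)$. The limit of $T_n$ follows from (2.3). It has mean 2 and variance 2 only when $m_1=m_2=m$. □

## REFERENCES

BARBOUR, A. D., HOLST, L. and JANSON, S. (1992). *Poisson Approximation.* Oxford Univ. Press.

DE HAAN, L. (1974). Weak limits of sample range. *J. Appl. Probab.* **11** 836–841.

DEVROYE, L. (1983). On arbitrarily slow rates of global convergence in density estimation. *Z. Wahrsch. Verw. Gebiete* **62** 475–483.

GOLDMAN, J. R., JOICHI, J. T. and WHITE, D. E. (1975). Rook theory. I. Rook equivalence of Ferrers boards. *Proc. Amer. Math. Soc.* **52** 485–492.

LEDFORD, A. W. and TAWN, J. A. (1996). Statistics for near independence in multivariate extreme values. *Biometrika* **83** 169–187.

LEDFORD, A. W. and TAWN, J. A. (1998). Concomitant tail behaviour for extremes. *Adv. in Appl. Probab.* **30** 197–215.

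RESNICK, S. I. (1987). *Extreme Values, Regular Variation, and Point Processes.* Springer, New York.

SIBUYA, M. (1960). Bivariate extreme statistics. I. *Ann. Inst. Statist. Math.* **11** 195–210.

WANG, Y. (2012). On the regular variation of ratios of jointly Fréchet random variables. *Extremes* **15**. arXiv:1102.0771.

WANG, Z., LIU, Y. and LI, D. (2026). CoVaR under asymptotic independence. arXiv:2602.10484.

ZHANG, Z. (2008). Quotient correlation: A sample based alternative to Pearson's correlation. *Ann. Statist.* **36** 1007–1030.

ZHANG, Z., QI, Y. and MA, X. (2011). Asymptotic independence of correlation coefficients with application to testing hypothesis of independence. *Electron. J. Stat.* **5** 342–372.

ZHANG, Z., ZHANG, C. and CUI, Q. (2017). Random threshold driven tail dependence measures with application to precipitation data analysis. *Statist. Sinica* **27** 685–709.
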